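# Rational subsets and submonoids of multi-ended groups: a short proof without Stallings' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohrey and Steinberg proved that rational subset membership and submonoid membership are recursively equivalent in every finitely generated group with at least two ends. We give a short proof of their theorem, including its version for fixed subsets, directly from the definition of ends. It uses no splitting of the group, no action on a tree, and no transfer theorem for rational subsets.

## 1. Introduction

Let $G$ be a group with a finite symmetric generating set $\Sigma$. Elements of $G$ are given as words over $\Sigma$. An *automaton* is a finite directed graph whose edges, called *transitions*, are labelled by elements of $G$. A *run* is a directed path, possibly empty, and its *value* is the product of its labels. A *rational subset* is specified by an automaton with labels in $\Sigma$, an initial state and some final states. It consists of the values of the runs from the initial state to a final state.

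**Theorem** (Lohrey–Steinberg [9]). *Let $G$ be a finitely generated group with at least two ends.*

1. *The uniform membership problems for rational subsets and for finitely generated submonoids of $G$ are Turing equivalent.*
2. *Some fixed rational subset of $G$ has undecidable membership problem if and only if some fixed finitely generated submonoid does.*

### Previous work

The torsion-free and residually finite cases appeared in [8]. Statement 1 fails for general groups, as shown by Bodart [3] and by Shafrir (see [11]).

The only proof of the full theorem that I know is the original one [9]. It has four stages.

- Stallings' theorem [12] splits $G$ over a finite subgroup.
- Transfer theorems of Kambites–Silva–Steinberg [6] and Lohrey–Sénizergues [7] reduce the problem to a vertex group $H$.
- A case analysis of axes in the Bass–Serre tree embeds a special HNN extension of $H$ in $G$.
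- Grunschlag's finite-index theorem [4] and HNN normal forms are used to encode automata over $H$ as submonoids.

When $G$ has no nontrivial finite normal subgroup, a later theorem of Abbott and Dahmani [1] supplies embeddings like that of the third stage. It does not address the other stages.

### What is new

The proof below relies on none of these results. Its main new step is a greedy way of shortcutting a path (Lemma 3), combined with a condition on four consecutive points (Lemma 2). These two elementary observations reduce the problem to automata whose runs have endpoints separated by boundedly many translates of one cut. Such automata take the place of automata over vertex groups, so $G$ never has to be split. A ping-pong argument in $G$ itself then encodes them as submonoids. One construction proves both parts of the theorem, and two-ended groups need no separate structure theory.

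Several ideas are borrowed, although everything used is proved here. Saturating an automaton with shortcuts goes back to Benois [2] and is also the method of [6]. Lemma 4(a,b) is standard in the theory of ends (see [10]), and the wall metric is as in [5]. The encoding of states by conjugates, the use of the centralizer of a finite normal subgroup, and the device of remembering visited states come from [8, 9]. The counting in Lemma 5(b) is related to the minimal-stabilizer argument of [9].

## 2. Walls and thin automata

Our algorithms may contain a finite amount of data depending on $G$. They may also query the word problem, which is membership in the trivial submonoid.

We work in the Cayley graph, with edges $\{x,xs\}$ for $s\in\Sigma$. For $Y\subseteq G$, let $\partial Y$ consist of both endpoints of every edge joining $Y$ to its complement $Y^c$. A connected set that meets both $Y$ and $Y^c$ meets $\partial Y$. The sets with finite boundary are closed under Boolean operations and left translation.

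Call $Y$ a *cut* if $\partial Y$ is finite and both $Y$ and $Y^c$ are infinite. Having at least two ends means that a cut exists. Fix one, $A$.

For each $g\in G$, the partition $\{gA,gA^c\}$ is a *wall*, with boundary $g\,\partial A$. Walls with different indices $g$ are counted as different. Let $W(x)$ be the set of indices of the walls separating $1$ from $x$. Then $W(s)\subseteq(\partial A)^{-1}$ for $s\in\Sigma$, and
$$W(xy)=W(x)\mathbin{\triangle}xW(y).$$
Hence $\ell(x)=|W(x)|$ is finite, subadditive, and computable using the word problem. Exactly $\ell(x^{-1}y)$ walls separate $x$ from $y$, so $\ell(x^{-1})=\ell(x)$. Put
$$R_k=\{x\in G:\ell(x)\le k\}.$$
An automaton is *$k$-thin* if every run, between any two states, has value in $R_k$.

**Proposition 1.** *Fix $k$. From a $k$-thin automaton $\mathcal M$ one can compute finite generating sets for finitely many submonoids with the following property. Using oracles for these submonoids one can decide, given states $p,q$ and $g\in G$, whether $\mathcal M$ has a run from $p$ to $q$ with value $g$. The algorithm is uniform in $\mathcal M$.*

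Section 3 deduces the theorem from this proposition. Sections 4 and 5 prove the proposition.

## 3. Reduction to thin automata

Let $D\ge1$ be the diameter of $\partial A$ in the word metric, and let $S$ be the ball of radius $2D$ about $1$. A word $s_1\cdots s_m$ over $S$ traces the sequence $y_0,\dots,y_m$, where $y_j=s_1\cdots s_j$. A *window* consists of four consecutive terms. A wall *bisects* a window if two of its terms lie on each side.

Call the word *flat* if no wall bisects any of its windows. By translation invariance, this amounts to avoiding a fixed finite list of factors of length three.

**Lemma 2.** *Every flat word has value in $R_k$, where $k=2\max_{s\in S}\ell(s)$.*

*Proof.* It suffices to show that a wall separating $y_0$ from $y_m$ separates $y_0$ from $y_1$, or $y_{m-1}$ from $y_m$. This is clear for $m\le2$.

Let $m\ge3$. As the window slides, the number of its terms on a given side changes by at most one and never equals two. So one side contains at least three terms of every window. Whichever of $y_0,y_m$ lies on the other side is therefore separated from its neighbour. ∎

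**Lemma 3.** *Every path $x_0,\dots,x_n$ in the Cayley graph has a subsequence $y_0,\dots,y_m$, with the same first and last terms and with steps in $S$, such that any wall not separating $x_0$ from $x_n$ separates at most one term $y_j$ from $x_0$.*

*Proof.* Start with $y_0=x_0$. Until the end of the path is reached, let $y_{j+1}$ be the **last** term of the path within distance $2D$ of $y_j$.

Take a wall not separating $x_0$ from $x_n$, and suppose $y_{j+1}$ is the first term it separates from $x_0$. Then $j+2\le m$. A geodesic from $y_j$ to $y_{j+1}$ meets the boundary of the wall within distance $D$ of one of these two points. So the whole boundary lies within $2D$ of $y_j$, or within $2D$ of $y_{j+1}$.

By construction, no term of the path after $y_{j+2}$ lies in the boundary. Thus $y_{j+2},\dots,y_m$ all lie on the same side as $x_n$. ∎

### Proof of the theorem

Finitely generated submonoids are effectively rational, which gives one direction of each statement. For the other, let $\mathcal A$ be an automaton with state set $Q$ and labels in $\Sigma$.

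A *shortcut* is a triple $(p,s,q)\in Q\times S\times Q$ such that $\mathcal A$ has a run from $p$ to $q$ with value $s$. We say that the shortcut *records* any such run. Every set $E$ of shortcuts is itself an automaton on $Q$.

Let $E^\flat$ be the automaton that simulates $E$, remembers the last two letters read (or fewer, at the start), and refuses to complete a non-flat factor of length three. Its runs starting with empty memory correspond to the flat runs of $E$. All its runs have flat labels, so it is $k$-thin by Lemma 2. Proposition 1, applied to $E^\flat$, therefore lets us perform the following test.

> **Test$(E,p,w,q)$**, for $p,q\in Q$ and a word $w$ over $\Sigma$. Let $N$ be the finite set of vertices within distance $5D$ of the path from $1$ labelled $w$. Form a directed graph on $Q\times N$, with an edge $(i,x)\to(j,y)$ whenever $E$ has a flat run from $i$ to $j$ with value $x^{-1}y$. Accept if $(q,w)$ is reachable from $(p,1)$.

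If the test accepts, then $\mathcal A$ has a run from $p$ to $q$ with value $w$. Conversely:

$(*)$ *The test accepts if $\mathcal A$ has such a run in which every subrun with value in $S$ is recorded in $E$.*

To prove this, apply Lemma 3 to the path traced by the run. The resulting subsequence is traced by a run of $E$. Suppose a wall bisects one of its windows. By Lemma 3 the wall separates $1$ from $w$, so its boundary meets the path labelled $w$. The boundary also meets a geodesic between two consecutive terms of the window, so it comes within $4D$ of the window's second term. That term therefore lies in $N$. Hence breaking the run of $E$ at every term in $N$ leaves only flat pieces, which proves $(*)$.

Let $E_\infty$ be the finite set of all shortcuts. By $(*)$, Test$(E_\infty,p,w,q)$ decides whether $\mathcal A$ has a run from $p$ to $q$ with value $w$.

**Fixed subsets.** If $\mathcal A$ is fixed, then $E_\infty$ can be built into the algorithm. The test queries only the trivial submonoid and the finitely many submonoids associated with $E_\infty^\flat$. If all of these have decidable membership, so does the rational subset. This proves statement 2.

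**The uniform problem.** It remains to compute $E_\infty$ using an oracle for submonoid membership. Start with $E=\{(q,1,q):q\in Q\}$ and apply the following rule until $E$ stops growing:

> For $s\in S$, $q\in Q$ and a transition $(p,a,p')$ of $\mathcal A$, add $(p,s,q)$ to $E$ if Test$(E,p',a^{-1}s,q)$ accepts.

Only shortcuts are added, so the process terminates. Suppose some run with value in $S$ is still unrecorded, and take a shortest one. It is nonempty. After deleting its first transition we have a run satisfying the hypothesis of $(*)$, by minimality. So the rule adds the missing shortcut, a contradiction. Thus $E=E_\infty$, proving statement 1. ∎

## 4. Ping-pong with cuts

**Lemma 4.** *Let $Y$ and $Z$ be cuts.*

- **(a)** *For all but finitely many $g$ with $g\notin Y$ and $1\notin gZ$, we have $Y\cap gZ=\emptyset$.*
- **(b)** *For all but finitely many $g\in Y$, one of $gZ,gZ^c$ is contained in $Y$.*
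- **(c)** *For every $k$, some cut inside $Y$ misses $R_k$, and some translate of $Y$ misses $R_k$.*

*Proof.* (a) Let $B$ be a ball about $1$ containing $\partial Y\cup\partial Z$. Suppose $Y\cap gZ$ is nonempty. It omits $1$, so some edge leaves it. Hence it contains a point of $\partial Y\subseteq B$ or of $g\,\partial Z\subseteq gB$. In the first case $B$ meets both $gZ$ and its complement, so it meets $g\,\partial Z$. In the second case $gB$ meets both $Y$ and its complement, so it meets $\partial Y$. Either way $B\cap gB\ne\emptyset$, so $g\in BB^{-1}$.

(b) Apply (a) to $Y^c$ and whichever of $Z,Z^c$ omits $g^{-1}$.

(c) By (b), any cut $U$ contains a chain $U_0\supseteq\dots\supseteq U_k$ of sides of $k+1$ different walls. Thus $\ell(x^{-1}y)>k$ for $x\in U_k$ and $y\notin U$. For $U=Y\setminus\{1\}$, the cut $U_k$ misses $R_k$. For $U=Y^c$ and $x\in U_k$, the translate $x^{-1}Y$ misses $R_k$. ∎

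Define normal subgroups $X$ and $C$ of $G$ by
$$X=\{h: hZ\mathbin{\triangle}Z\text{ is finite for every cut }Z\},\qquad C=\text{the centralizer of }X.$$

**Lemma 5.** *Suppose that some $R_k$ is infinite.*

- **(a)** *Every cut contains a translate of every cut, and contains three disjoint cuts.*
- **(b)** *$X$ is finite, so $C$ has finite index. If $h\notin X$, every cut contains a cut $Z$ with $hZ\cap Z=\emptyset$.*
- **(c)** *For every $K\ge0$ there is $u\in C$ such that*
$$u^{n_0}h_1u^{n_1}\cdots h_mu^{n_m}\notin R_K$$
*whenever $m\ge0$, all $n_i\ne0$, and all $h_i\in R_K\setminus X$.*

*Proof.* (a) Let $Y,Z$ be cuts. By Lemma 4(c), some translate of $Z$ misses the infinite symmetric set $R_k$. By Lemma 4(a), some element of $R_k$ moves this translate off itself. So $Z^c$ contains a translate of $Z$, and by Lemma 4(b) so does $Y$.

Choose cuts $Y_1$ and $Y_2\subseteq Y_1^c$ that both miss $R_k$. Their union has infinite complement, so it is a cut, and it can be translated into any cut. Thus every cut contains two disjoint cuts, and hence three.

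(b) For a cut $Y$, put
$$F(Y)=\{h: hZ\cap Z\neq\emptyset\text{ for every cut }Z\subseteq Y\}.$$
We must show that $F(Y)$ is finite and equal to $X$. Fix three disjoint cuts inside $Y$. For any $h$, one of them contains neither $h$ nor $h^{-1}$. So $F(Y)$ is finite by Lemma 4(a).

Translating $Y$ conjugates $F(Y)$, and shrinking $Y$ can only enlarge $F(Y)$. By (a), all the sets $F(Y)$ therefore have the same size, so shrinking $Y$ does not change $F(Y)$. Hence $F(Y)=F(Y')$ whenever $Y\cap Y'$ is infinite. Now $Y_1^c\cap Y_2^c$ is infinite, and every cut has infinite intersection with $Y_1^c$ or $Y_2^c$. So $F(Y)$ is a set $F$ independent of $Y$.

Clearly $X\subseteq F$. If $h\notin X$, then $Z\setminus hZ$ is infinite for some cut $Z$, after replacing $Z$ by $Z^c$ if necessary. This set is a cut disjoint from its translate by $h$, so $h\notin F$.

(c) Take a cut $\Omega$ missing $R_K$. By Lemma 4(a), $h\Omega\cap\Omega=\emptyset$ for all but finitely many $h\in R_K$. Shrinking $\Omega$ finitely many times using (b), we obtain
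$$h\Omega\subseteq\Omega^c\qquad\text{for all }h\in R_K\setminus X.$$
By (a), there are disjoint cuts $V,V'\subseteq\Omega$ and an element $u$ with $uV^c\subseteq V'$. Then also $u^{-1}(V')^c\subseteq V$, and iterating gives
$$u^n\Omega^c\subseteq\Omega\qquad\text{for all }n\ne0.$$
Replace $u$ by a positive power lying in $C$. The two displayed inclusions show that the product in (c) sends $1\in\Omega^c$ into $\Omega$, which misses $R_K$. ∎

## 5. Proof of Proposition 1

If $R_k$ is finite, the question is reachability in a finite graph whose vertices are pairs consisting of a state and an element of $R_k$. So assume that $R_k$ is infinite. We may also assume $g\in R_k$, since otherwise the answer is no.

The cosets of $C$ are infinite, so we can fix a finite set $T$ of coset representatives disjoint from $X$. Fix $K\ge k$ with $R_{3k}X\cup T\subseteq R_K$, and take $u$ from Lemma 5(c).

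**Remembering cosets.** Replace $\mathcal M$ by its product with $G/C$, which has a transition $((i,\sigma),s,(j,\sigma s))$ for each transition $(i,s,j)$ and coset $\sigma$. Replace $p$ by $(p,C)$ and $q$ by $(q,Cg)$. This changes neither thinness nor the answer. Each state $i$ now carries a coset, with representative $t_i\in T$, and
$$t_p\in C,\qquad t_i\,s\,t_j^{-1}\in C\quad\text{for every transition }(i,s,j).\tag{1}$$

**Remembering visited states.** For each set $P$ of states, let $\mathcal M_P$ have the states $(i,J)$ with $i\in J\subseteq P$. It has a transition $((i,J),s,(j,J\cup\{j\}))$ whenever $(i,s,j)$ is a transition of $\mathcal M$ and $j\in P$. This automaton is again $k$-thin. For $p,q\in P$, its runs from $\alpha=(p,\{p\})$ to $\omega=(q,P)$ correspond to the runs of $\mathcal M$ from $p$ to $q$ that visit exactly the states in $P$.

**The submonoids.** Number the states of $\mathcal M_P$ by distinct positive integers. If $\beta=(i,J)$ has number $n$, put
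$$a_\beta=u^n\,t_i\,u^{-n}.$$
For a run $\rho$ from $\beta$ to $\gamma$ with value $h$, put $[\rho]=a_\beta\,h\,a_\gamma^{-1}$. Then $[\rho]\in C$ by (1), and $[\rho][\rho']=[\rho\rho']$ whenever $\rho$ ends where $\rho'$ begins. Let $L_P$ be the submonoid generated by the elements $[e]$, for the transitions $e$ of $\mathcal M_P$.

These generating sets are computable and do not depend on $p,q,g$. So the following claim completes the proof.

**Claim.** *$\mathcal M$ has a run from $p$ to $q$ with value $g$ if and only if $a_\alpha\,g\,a_\omega^{-1}\in L_P$ for some $P$ containing $p$ and $q$.*

Given a run, take $P$ to be its set of states and lift it to $\mathcal M_P$. The product of the corresponding generators telescopes to $a_\alpha g a_\omega^{-1}$.

For the converse, call a closed run of $\mathcal M_P$ an *$X$-loop* if its value lies in $X$. An $X$-loop $\lambda$ at $(i,J)$ with value $x$ satisfies $[\lambda]=t_ixt_i^{-1}\in X$, because $u\in C$. In particular, $[\lambda]$ commutes with every $[\rho]$. Write
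$$a_\alpha\,g\,a_\omega^{-1}=z\,[\rho_1]\cdots[\rho_m],$$
where $z$ is a product of elements $[\lambda]$ for $X$-loops $\lambda$, the $\rho_j$ are runs, and $m\ge0$ is minimal. Then no $\rho_j$ is an $X$-loop, and no $\rho_j$ ends where $\rho_{j+1}$ begins. Since $a_\alpha\in C$,
$$z^{-1}g=a_\alpha^{-1}[\rho_1]\cdots[\rho_m]\,a_\omega.\tag{2}$$

Expand the brackets. Cancel $a_\alpha^{-1}a_\alpha$ at the left if $\rho_1$ begins at $\alpha$, and $a_\omega^{-1}a_\omega$ at the right if $\rho_m$ ends at $\omega$. When $m=0$, cancel $a_\alpha^{-1}a_\omega$ if $\alpha=\omega$.

Suppose some letter $a_\beta^{\pm1}$ survives. Then (2) reads $z^{-1}g=hbh'$, where $h,h'\in R_k$ and
$$b=a_{\beta_0}^{\pm1}\,h_1\,a_{\beta_1}^{\pm1}\cdots h_r\,a_{\beta_r}^{\pm1},\qquad h_j\in R_k,\qquad \beta_{j-1}\ne\beta_j\text{ whenever }h_j\in X.$$
Thus $b\in R_{3k}X$. Delete every $h_j$ that lies in $X$. Since $X$ is normal, the product still lies in $R_{3k}X\subseteq R_K$. Now substitute the definition of the $a_\beta$. At each deletion, the two adjacent powers of $u$ merge into a nonzero power, because different states have different numbers. The result is a product of the form in Lemma 5(c) that lies in $R_K$, a contradiction.

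So no letter survives. Either $m=1$ and $\rho_1$ runs from $\alpha$ to $\omega$, or $m=0$ and $\alpha=\omega$. In both cases $\mathcal M$ has a run from $p$ to $q$ with value $z^{-1}g$ that visits every state of $P$.

It remains to restore $z$. Let $\lambda$ be an $X$-loop at $(i,J)$ with value $x$. Our run visits $i$, after a prefix whose value $v$ lies in $Ct_i$ by (1). Inserting the projection of $\lambda$ at this visit multiplies the value of the run on the left by
$$vxv^{-1}=t_ixt_i^{-1}=[\lambda].$$
The new run still visits every state of $P$. Inserting the loops of $z$ one at a time, from right to left, gives a run with value $g$. This proves the claim and Proposition 1. ∎
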